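\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exampl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The height of the Sylvester resultant]
{The height of the Sylvester resultant and\\ the conjecture of D'Andrea and Hare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13P15, 11C08; Secondary 11R06, 05E05, 05A16.}
\keywords{Resultants, heights, Mahler measure, unimodular polynomials,
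monomial symmetric functions, circulant determinants.}

\begin{abstract}
We show that, for fixed $m$, the largest coefficient of the resultant of generic
polynomials of degrees $m$ and $n$ grows exponentially in $n$, the base being the
maximal Mahler measure of a polynomial of degree~$m$ with coefficients of
modulus~$1$. This rate was previously known only for $m\le3$. D'Andrea and Hare
conjectured in 2004 that, for large~$n$, the largest coefficient already occurs
when the second polynomial is a binomial. We disprove their conjecture for every
$m\ge15$, prove it for $m=4$ with an exact asymptotic formula, and show that it
holds up to a factor depending only on $m$ whenever $m$ is even.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

The resultant $\Res(f,g)$ of the generic polynomials
$$f=f_0+f_1z+\dots+f_mz^m,\qquad g=g_0+g_1z+\dots+g_nz^n$$
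is the first object of elimination theory, cf.~\cite{GKZ}. Its Newton polytope is
well understood, and the coefficients at the vertices are $\pm1$. Much less is
known about the remaining coefficients, since many terms of the Sylvester
determinant contribute to the same monomial, with both signs. We write $H_m(n)$
for the \textbf{height} of $\Res(f,g)$, i.e., the largest absolute value of a
coefficient, and $B_m(n)$ for the height of $\Res(f,\,g_0+g_nz^n)$. Thus
$B_m(n)\le H_m(n)$.

Sombra's bound for sparse resultants \cite{So} specializes to
$H_m(n)\le(m+1)^n(n+1)^m$, and in this case Hadamard's inequality gives the
square root of the right side. The true order of growth has been known only when
one of the degrees is at most~$3$. By maximizing explicit formulas for the
coefficients, D'Andrea and Hare \cite{DH} obtained
\begin{equation}\label{DH23}
H_2(n)\sim\frac{2.364\ldots}{\sqrt{\pi n}}\,(1.618\ldots)^n,\qquad
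H_3(n)\sim\frac{8.134\ldots}{\pi n}\,(1.839\ldots)^n.
\end{equation}
They proposed extending such estimates to arbitrary fixed $m$. They also found
that for $m\le3$ the two extreme terms of $g$ eventually account for the height,
and made the following conjecture \cite[\S4]{DH}:
\begin{equation}\label{conj}
\text{for each $m$, we have $H_m(n)=B_m(n)$ for all sufficiently large $n$.}
\end{equation}
The resultant with a binomial is essentially a circulant determinant, and its
largest coefficient was estimated for trinomials $f$ by Loehr, Warrington, and
Wilf \cite{LWW}.

We dispense here with formulas for the individual coefficients. Instead we let the
$f_j$ vary on the unit circle, and sort the roots of $f$ according to their size.
This enables us to do three things:
\begin{itemize}
\item Determine the exponential growth rate of $H_m(n)$ for every $m$.
\smallskip
\item Disprove \eqref{conj}, and estimate how far it is from being true.
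\smallskip
\item Settle the case $m=4$, the first one left open in \cite{DH}.
\end{itemize}

The results are arranged as follows. In \S\ref{back} we express both heights in
terms of Fourier coefficients on a torus, and recall the constant $\al_m$, the
largest Mahler measure of a polynomial of degree~$m$ whose coefficients have
modulus~$1$. In \S\ref{growth} we prove (Theorem~\ref{rate}) that
$$c_m\,\frac{\al_m^n}{n^{(m-1)/2}}\ \le\ B_m(n)\ \le\ H_m(n)\ \le\ m!\,\al_m^n,$$
where $c_m>0$. By \eqref{DH23}, the lower bound has the correct order for $m=2,3$.

In \S\ref{binom} we turn to the conjecture. Although $B_m$ and $H_m$ have the same
exponential rate, \eqref{conj} is false for every $m\ge15$,
cf.~Theorem~\ref{false}. The reason is an identity among symmetric functions,
which under \eqref{conj} would force $H_m(n)$ to grow faster than $\al_m^n$. For
large $m$ the failure is substantial: the ratio $H_m(n)/B_m(n)$ is infinitely often
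exponentially large in~$m$, and the integers $n$ for which it equals~$1$ have upper
density $O((\log m)/m)$, cf.~Theorem~\ref{far}. On the other hand, for each even
$m$ this ratio is bounded (Theorem~\ref{even}).

Quartics are treated in \S\ref{quartic}. We find the polynomials attaining $\al_4$,
and deduce in Theorem~\ref{four} that \eqref{conj} does hold for $m=4$, with
$$H_4(n)\sim\frac{3.535\ldots}{n^{3/2}}\,(2.153\ldots)^n.$$
We do not decide \eqref{conj} for the individual degrees $5\le m\le14$.

\section{Background}\label{back}

Throughout, $m\ge2$ is fixed and $d:=m-1$. Implied constants may depend on $m$,
except where the dependence on $m$ is displayed, but never on $n$ or on the
exponent vector $\la$ introduced below.

\subsection{Unimodular polynomials}

Let $f\in\C[z]$ have degree $m$ and roots $\rho=(\rho_1,\dots,\rho_m)$. Its
\textbf{Mahler measure} is
$$M(f):=|f_m|\prod_{i=1}^m\max\{1,|\rho_i|\},$$
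which by Jensen's formula is the geometric mean of $|f|$ on the unit circle. We
call $f$ \textbf{unimodular} if $|f_j|=1$ for $0\le j\le m$.

\begin{defn}
We write $\al_m$ for the maximum of $M(f)$ over the unimodular polynomials of
degree~$m$. A unimodular polynomial attaining it is \textbf{extremal}. A polynomial
is \textbf{regular} if it has no root on the unit circle.
\end{defn}

The problem of finding $\al_m$ goes back to Mahler \cite{Ma}. Comparing the
geometric mean with the quadratic mean gives
\begin{equation}\label{landau}
\al_m\le\sqrt{m+1}.
\end{equation}
Beller and Newman \cite{BN} proved that $\al_m\sim\sqrt m$ as $m\to\infty$; we do
not need this in the proofs.

Replacing $f(z)$ by $uf(vz)$, where $|u|=|v|=1$, preserves unimodularity and the
moduli of the roots. Hence $\al_m$ is also the maximum of $M$ on the
$d$-dimensional torus
$$T:=\{\,1+f_1z+\dots+f_{m-1}z^{m-1}+z^m:\ |f_1|=\dots=|f_{m-1}|=1\,\}.$$

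\subsection{Heights of functions on the torus}

For a continuous function $\varphi$ on $T$, we define the \textbf{height}
$H(\varphi)$ and the \textbf{length} $L(\varphi)$ to be, respectively, the supremum
and the sum of the absolute values of its Fourier coefficients. For polynomials in
$f_1,\dots,f_d$ these are the usual notions.

Near a given point $f^*\in T$ we use the coordinates $\theta\in\R^d$ defined by
$f_j=f_j^*e^{i\theta_j}$. The choice of $f^*$ does not affect the absolute values
of Fourier coefficients.

\begin{lem}\label{norms}
Suppose that $\varphi$ is continuous and $\psi$ is smooth on $T$.
\begin{enumerate}
\item[(i)] $H(\varphi)\le\sup|\varphi|$, and $H(\psi\varphi)\le L(\psi)H(\varphi)$.
\item[(ii)] $H\big((c+\psi)\varphi\big)\ge\big(|c|-L(\psi)\big)H(\varphi)$ for all
$c\in\C$.
\item[(iii)] $L(\psi)$ is at most a constant times the largest absolute value of a
partial derivative of $\psi$ of order $\le d+1$.
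\item[(iv)] If $\eta$ is smooth and supported in the unit ball of $\R^d$, then the
lengths of the functions $\eta(\theta/\ve)$, for $0<\ve\le1$, are bounded.
\end{enumerate}
\end{lem}

\begin{proof}
The first inequality of (i) is clear. The second holds since the Fourier
coefficients of a product are given by convolution, and (ii) then follows from the
triangle inequality. Integrating by parts $d+1$ times gives (iii), because
$\sum_{k\in\Z^d}(1+|k|)^{-d-1}$ converges. In (iv), the $k$-th Fourier coefficient
is $O\big(\ve^d(1+\ve|k|)^{-d-1}\big)$, and the sum of these bounds is $O(1)$.
\end{proof}

\subsection{The coefficients of the resultant}

For $\la\in\Z^m$, let $S_\la=S_\la(\rho)$ be the \textbf{monomial symmetric
function}, i.e., the sum of $\rho_1^{a_1}\cdots\rho_m^{a_m}$ over the distinct
rearrangements $a$ of $\la$. We view it as a function on $T$. The \textbf{spread}
of $\la$ is $\max_i\la_i-\min_i\la_i$. For $n\ge1$ and $0\le r\le m$, put
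$$Q_{n,r}:=S_{(n,\dots,n,0,\dots,0)}=\sum_{|K|=r}\ \prod_{i\in K}\rho_i^n,$$
where $K$ runs over subsets of $\{1,\dots,m\}$.

\begin{lem}\label{reduce}
$H_m(n)$ is the maximum of $H(S_\la)$ over all $\la\in\Z^m$ of spread at most~$n$,
and $B_m(n)=\max_rH(Q_{n,r})$. In particular, $H_m(n)$ is nondecreasing in $n$.
\end{lem}

\begin{proof}
Up to sign, $\Res(f,g)=f_m^n\prod_ig(\rho_i)$. Thus the coefficient of
$g_{\la_1}\cdots g_{\la_m}$ is $f_m^nS_\la$, for $0\le\la_i\le n$. Scaling $f$,
and scaling its roots, shows that each monomial $\prod_jf_j^{k_j}$ of this
coefficient satisfies
$$\sum_jk_j=n,\qquad \sum_j(m-j)k_j=\sum_i\la_i.$$
Hence $k_1,\dots,k_{m-1}$ determine $k_0$ and $k_m$, and setting $f_0=f_m=1$ does
not change the height. On $T$ we have $\rho_1\cdots\rho_m=(-1)^m$, so adding the
same integer to all the $\la_i$ changes $S_\la$ at most by a sign. This yields the
first assertion. The monomials involving only $g_0$ and $g_n$ yield the second.
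\end{proof}

\section{The growth of the height}\label{growth}

\subsection{Separating the roots}

Suppose that $f^*\in T$ has exactly $r$ roots of modulus greater than~$1$, counted
with multiplicity. Then $f^*$ is a product of two coprime monic polynomials, the
first of which has precisely these roots. This factorization extends
holomorphically to a neighborhood $U$ of $f^*$ in $\C^d$. For $f\in U$, we call the
roots $\sigma=(\sigma_1,\dots,\sigma_r)$ of the first factor the \textbf{outer
roots}, and denote the other roots by $\bt=(\bt_1,\dots,\bt_{m-r})$. Shrinking $U$,
we have a number $q<1$ such that $|\bt_j|\le q|\sigma_i|$ on $U$, for all $i,j$.
When $f^*$ is regular, we also arrange that $|\bt_j|\le q$ and
$|\sigma_i^{-1}|\le q$. The function
$$A:=\sigma_1\cdots\sigma_r$$
is holomorphic and nonzero on $U$, and $|A|\le M$, with equality at $f^*$.

The first part of the next lemma is the principle behind Graeffe's classical method
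of separating roots.

\begin{lem}\label{split}
The following statements hold uniformly on $U$.
\begin{enumerate}
\item[(i)] $Q_{n,r}=A^n\big(1+O(q^n)\big)$.
\item[(ii)] Suppose that $f^*$ is regular and $n\ge\la_1\ge\dots\ge\la_m\ge0$. Then
the holomorphic function $u_{n,\la}:=S_\la/A^n$ satisfies $|u_{n,\la}|\le m!$ and
$$u_{n,\la}=S_\mu(\sigma_1^{-1},\dots,\sigma_r^{-1})\,S_\nu(\bt)+O(q^n),$$
where $\mu=(n-\la_1,\dots,n-\la_r)$ and $\nu=(\la_{r+1},\dots,\la_m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): One summand of $Q_{n,r}$ is $A^n$. Each of the others is obtained from it by
exchanging at least one $\sigma_i^n$ for some $\bt_j^n$.

(ii): The function $u_{n,\la}$ is the sum of
$\prod_i\sigma_i^{-(n-a_i)}\prod_j\bt_j^{b_j}$ over the distinct rearrangements
$(a,b)$ of $\la$. Each summand has modulus at most~$1$. Those with $a_i\ge b_j$ for
all $i,j$ add up to the displayed product. Any other summand has $a_i<b_j$ for some
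$i,j$, and so has modulus at most $q^{\,n-a_i+b_j}\le q^n$.
\end{proof}

\subsection{The exponential rate}

\begin{thm}\label{rate}
There is $c_m>0$ such that, for all $n\ge1$,
$$c_m\,\al_m^n\,n^{-(m-1)/2}\le B_m(n)\le H_m(n)\le m!\,\al_m^n.$$
In particular, $H_m(n)^{1/n}$ and $B_m(n)^{1/n}$ both tend to $\al_m$.
\end{thm}

\begin{proof}
When $0\le\la_i\le n$, each of the at most $m!$ summands of $S_\la$ has modulus at
most $M(f)^n$ on $T$. The upper bound follows from Lemmas~\ref{norms}(i)
and~\ref{reduce}.

For the lower bound, take an extremal $f^*\in T$, with $r$ and $A$ as above. Since
$|A|\le M\le\al_m$ on $U\cap T$, the function $|A|$ has a local maximum on $T$ at
$\theta=0$. Hence
\begin{equation}\label{taylor}
A(\theta)=A(0)\exp\big(i\langle\tau,\theta\rangle+O(|\theta|^2)\big)
\end{equation}
for a \emph{real} vector $\tau$. Choose $k\in\Z^d$ with $|k-n\tau|\le\sqrt d$. For
$0<\delta\le1$ and $|\theta|\le\delta/\sqrt n$, Lemma~\ref{split}(i) gives
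$$Q_{n,r}(\theta)\,e^{-i\langle k,\theta\rangle}
=A(0)^n\big(1+O(\delta)+O(q^n)\big).$$
Fix $\delta$ so small that the last factor has real part at least $\frac12$ for all
large $n$. Take a nonzero function $\eta\ge0$ as in Lemma~\ref{norms}(iv), and put
$\psi_n(\theta)=\eta(\sqrt n\,\theta/\delta)$. The $k$-th Fourier coefficient of
$\psi_nQ_{n,r}$ then has modulus at least
$$\frac{\al_m^n}{2}\Big(\frac{\delta}{2\pi\sqrt n}\Big)^d\int_{\R^d}\eta.$$
By Lemma~\ref{norms}, it also has modulus at most
$L(\psi_n)H(Q_{n,r})=O(B_m(n))$. This proves the lower bound for large $n$. Since
$B_m(n)\ge1$, we obtain it for all $n$ by decreasing~$c_m$.
\end{proof}

\begin{exampl}
The bases found in \cite{DH} for $m=2,3$ are the positive roots of $z^2-z-1$ and
$z^3-z^2-z-1$. These are the Mahler measures of the same two polynomials, which are
therefore extremal. The pattern does not continue: the positive root of
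$z^m-z^{m-1}-\dots-1$ is always less than~$2$, whereas $\al_4>2$ by
Proposition~\ref{ext4}, and $\al_m\sim\sqrt m$.
\end{exampl}

\section{Comparison with binomials}\label{binom}

Our method is to multiply $Q_{n,r}$ by a symmetric function in which each root has
exponent $0$ or $\pm1$. The product is a combination of functions $S_\la$ of spread
at most $n+2$, which bounds its height from above. We choose the multiplier so
that, as a polynomial in the $f_j$, it is dominated by a large constant term. This
bounds the height of the product from below.

\begin{rem}\label{unique}
Let $\mathbf 1_K$ denote the indicator vector of $K$. For $n\ge3$ and
$\ve\in\{0,\pm1\}^m$, the vector $n\mathbf 1_K+\ve$ determines both $K$ and $\ve$,
since $K$ is the set of positions whose entry is at least~$2$. Thus no two terms
coincide in the products considered below.
\end{rem}

\subsection{Failure of the conjecture}

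Put
$$\kappa_m:=\frac{m(m-5)(m-7)}6-2.$$

\begin{prop}\label{three}
For all $m\ge6$ and $n\ge3$,
$$\kappa_mB_m(n)\le H_m(n)+6H_m(n+1)+9H_m(n+2).$$
\end{prop}

\begin{proof}
For $0\le k\le3$, let
$$E_k:=\sum_{I,J}\ \prod_{i\in I}\rho_i\prod_{j\in J}\rho_j^{-1},$$
summed over the ordered pairs of disjoint $k$-element subsets of $\{1,\dots,m\}$.
On $T$, the $a$-th elementary symmetric functions of the $\rho_i$ and of the
$\rho_i^{-1}$ are $(-1)^af_{m-a}$ and $(-1)^af_a$ respectively. Their product is
the monomial $\chi_a:=f_af_{m-a}$. Expanding this product, and cancelling the roots
common to the two subsets, yields
$$\chi_a=\sum_{k=0}^a\binom{m-2k}{a-k}E_k.$$
Solving successively, starting with $E_0=1$, we get
\begin{align*}
E_1&=\chi_1-m,\\
E_2&=\chi_2-(m-2)\chi_1+\tfrac12m(m-3),\\
E_3&=\chi_3-(m-4)\chi_2+\tfrac12(m-2)(m-5)\chi_1-\tfrac16m(m-4)(m-5).
\end{align*}
Since
$$\tfrac16m(m-4)(m-5)-\tfrac12(m-2)(m-5)-(m-4)-1=\kappa_m,$$
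Lemma~\ref{norms}(ii) shows, for every $r$, that
\begin{equation}\label{low3}
H(E_3Q_{n,r})\ge\kappa_mH(Q_{n,r}).
\end{equation}

On the other hand, $E_3Q_{n,r}$ is the sum of the monomials in $\rho$ with exponent
vectors $n\mathbf 1_K+\mathbf 1_I-\mathbf 1_J$, and these are distinct by
Remark~\ref{unique}. We group them according to the numbers
$$a=|I\cap K|,\qquad b=|J\setminus K|,\qquad 0\le a,b\le3.$$
A vector in the group $(a,b)$ has the entries $n+1$, $1$, $-1$, and $n-1$ with
respective multiplicities $a$, $3-a$, $b$, and $3-b$. It has $r-a-(3-b)$ entries
equal to $n$, and its other entries are~$0$. Hence each nonempty group adds up to a
single function $S_\la$.

The spread of $\la$ is at most $n$ when $a=b=0$. It is at most $n+1$ for the six
pairs in which exactly one of $a,b$ is zero, and at most $n+2$ for the other nine
pairs. By Lemma~\ref{reduce},
$$H(E_3Q_{n,r})\le H_m(n)+6H_m(n+1)+9H_m(n+2).$$
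Combine this with \eqref{low3}, and take the maximum over $r$.
\end{proof}

\begin{thm}\label{false}
For every $m\ge15$,
$$\liminf_{n\to\infty}\frac{B_m(n)}{H_m(n)}\le\frac{(1+3\al_m)^2}{\kappa_m}<1.$$
In particular, the conjecture \eqref{conj} is false for every $m\ge15$.
\end{thm}

\begin{proof}
Suppose that $B_m(n)\ge cH_m(n)$ for all $n\ge n_0$, where $c>0$ and $n_0\ge3$.
For $x>\al_m$, the sum $W:=\sum_{n\ge n_0}H_m(n)x^{-n}$ is positive, and is finite
by Theorem~\ref{rate}. Multiplying the inequality of Proposition~\ref{three} by
$x^{-n}$ and summing over $n\ge n_0$ gives
$$c\,\kappa_mW\le(1+6x+9x^2)W.$$
Letting $x$ decrease to $\al_m$, we obtain $c\le(1+3\al_m)^2/\kappa_m$. This proves
the first inequality.

For $m\ge15$ we have $1\le\frac14\sqrt{m+1}$ and $(m-5)(m-7)\ge80$. In view of
\eqref{landau},
\[
(1+3\al_m)^2\le\frac{169}{16}(m+1)<11(m+1)<\frac{40m}{3}-2\le\kappa_m.\qedhere
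\]
\end{proof}

\begin{exampl}
For $m=15$, Proposition~\ref{three} reads
$$198\,B_{15}(n)\le H_{15}(n)+6H_{15}(n+1)+9H_{15}(n+2),$$
while $\al_{15}\le4$. Since $1+6\cdot4+9\cdot16=169$, we have
$B_{15}(n)<0.86\,H_{15}(n)$ for infinitely many $n$.
\end{exampl}

\subsection{The size of the discrepancy}

A different multiplier is more efficient when $m$ is large. Put
$$\gamma_m:=\frac{(4/3)^m}{80\,m^2}.$$

\begin{prop}\label{expo}
$H_m(n+2)\ge\gamma_mB_m(n)$, for all $m\ge3$ and $n\ge3$.
\end{prop}

\begin{proof}
Let $\zeta=\frac12-\frac1m$ and $t=\zeta/(1-\zeta^2)$, so that $0<t\le\frac23$.
Consider
\begin{equation}\label{V}
V:=\prod_{i=1}^m\big(1+t\rho_i-t\rho_i^{-1}\big)
=(1-\zeta^2)^{-m}\prod_{i=1}^m(1+\zeta\rho_i)\prod_{i=1}^m(1-\zeta\rho_i^{-1}).
\end{equation}
Each of the two products on the right has the form $1+\psi$, where $\psi$ is a sum
of monomials in the $f_j$ with coefficients $\pm\zeta,\dots,\pm\zeta^m$. Thus
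$$1-L(\psi)\ge1-\frac{\zeta}{1-\zeta}\ge\frac2m.$$
Furthermore, $1-\zeta^2\le\frac34\big(1+\frac4{3m}\big)$. Two applications of
Lemma~\ref{norms}(ii) give
$$H(VQ_{n,r})\ge e^{-4/3}\Big(\frac43\Big)^m\frac4{m^2}\,H(Q_{n,r}).$$

Now expand $VQ_{n,r}$ using the first expression in \eqref{V}. Group the exponent
vectors according to the numbers $a_1,a_2,a_3,a_4$ of their entries equal to
$-1,1,n-1,n+1$ respectively. By Remark~\ref{unique}, each nonempty group adds up to
$\pm t^{a_1+a_2+a_3+a_4}S_\la$, for some $\la$ of spread at most $n+2$. Therefore
$$H(VQ_{n,r})\le(1-t)^{-4}H_m(n+2)\le81\,H_m(n+2).$$
The assertion follows, since $81e^{4/3}/4<80$.
\end{proof}

\begin{thm}\label{far}
For every $m\ge3$,
$$\limsup_{n\to\infty}\frac{H_m(n)}{B_m(n)}\ge\frac{(4/3)^m}{80\,m^2(m+1)}.$$
When $\gamma_m>1$, the set of $n$ for which $H_m(n)=B_m(n)$ has upper density at
most $\log(m+1)/\log\gamma_m$.
\end{thm}

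\begin{proof}
Put $w_n=H_m(n+2)/H_m(n)$. Then $w_n\ge1$, and Theorem~\ref{rate} together with
\eqref{landau} gives
\begin{equation}\label{tele}
\prod_{n=3}^Nw_n=\frac{H_m(N+1)H_m(N+2)}{H_m(3)H_m(4)}=O\big((m+1)^N\big).
\end{equation}
Hence $\liminf w_n\le m+1$. But $H_m(n)/B_m(n)\ge\gamma_m/w_n$ by
Proposition~\ref{expo}, which proves the first assertion.

If $H_m(n)=B_m(n)$ for exactly $\ell$ integers $n\in[3,N]$, then $w_n\ge\gamma_m$
for each of them. So \eqref{tele} yields
$\ell\log\gamma_m\le N\log(m+1)+O(1)$, as desired.
\end{proof}

\subsection{Even degree}

To bound $H_m(n)$ from above in terms of $B_m(n)$, we want to apply
Lemma~\ref{split}(ii) at every extremal polynomial. This requires some information
about roots on the unit circle.

\begin{lem}\label{circle}
If an extremal polynomial $f$ satisfies $f(1)=0$, then $f$ is a constant multiple
of a polynomial with coefficients $\pm1$. Consequently, for even $m$, every
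extremal polynomial is regular.
\end{lem}

\begin{proof}
Write $f(z)=c(z-1)^k+O\big((z-1)^{k+1}\big)$, where $c\ne0$ and $k\ge1$. Fix $j$.
For small real $\ve$, consider the unimodular polynomial
$$F_\ve(z):=f(z)+(e^{i\ve}-1)f_jz^j.$$
Let $A(\ve)$ be the product of those roots of $F_\ve$ that are close to the roots
of $f$ of modulus greater than~$1$. It is analytic in $\ve$, and $|A(\ve)|\le\al_m$
with equality at $\ve=0$. Hence $|A(\ve)|=\al_m+O(\ve^2)$. Any other root $z$ of
$F_\ve$ satisfies $|A(\ve)z|\le M(F_\ve)\le\al_m$, so
\begin{equation}\label{stay}
|z|\le1+O(\ve^2).
\end{equation}

As $\ve\to0^\pm$, the polynomial $|\ve|^{-1}F_\ve(1+|\ve|^{1/k}w)$ converges locally
uniformly to $cw^k\pm if_j$. By Hurwitz's theorem, each root $w$ of the limit gives
a root $1+|\ve|^{1/k}(w+o(1))$ of $F_\ve$, and \eqref{stay} forces
$\operatorname{Re}w\le0$. Taking both signs, this applies to all $2k$ solutions of
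$w^{2k}=(if_j/c)^2$. These are equally spaced on a circle about~$0$, so $k=1$ and
$f_j/c$ is real. Since $j$ was arbitrary and $|f_j|=1$, the first assertion follows.

If an extremal polynomial has a root on the unit circle, we may rotate this root
to~$1$. Then a sum of $m+1$ numbers $\pm1$ vanishes, so $m$ is odd.
\end{proof}

\begin{thm}\label{even}
Suppose that all extremal polynomials of degree $m$ are regular, as is the case for
every even $m$. Then there is a constant $C_m$ such that $H_m(n)\le C_mB_m(n)$ for
all $n\ge1$.
\end{thm}

\begin{proof}
The set $Z\subseteq T$ of extremal polynomials is compact. Cover it by finitely
many neighborhoods $U_1,\dots,U_s$ as in Lemma~\ref{split}, and let $r_k$ be the
number of outer roots on $U_k$. Choose smooth functions $\psi_k$ on $T$, with
compact support in $U_k\cap T$, whose sum equals~$1$ on a neighborhood of $Z$. Put
$\psi_0=1-\sum_{k\ge1}\psi_k$. There is $\al'<\al_m$ such that $M\le\al'$ on the
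support of $\psi_0$.

Let $n\ge\la_1\ge\dots\ge\la_m\ge0$, with $n$ large. By Lemma~\ref{split}, the
quotient $S_\la/Q_{n,r_k}$ is holomorphic on $U_k$ and has modulus at most $2\,m!$.
Cauchy's estimates bound its derivatives on the support of $\psi_k$, independently
of $n$ and $\la$. Hence $L(\psi_kS_\la/Q_{n,r_k})=O(1)$, by
Lemma~\ref{norms}(iii). Now Lemma~\ref{norms}(i) gives
\begin{align*}
H(S_\la)&\le H(\psi_0S_\la)
 +\sum_{k=1}^sL\Big(\frac{\psi_kS_\la}{Q_{n,r_k}}\Big)H(Q_{n,r_k})\\
&=O\big((\al')^n\big)+O\big(B_m(n)\big).
\end{align*}
The first term is $O(B_m(n))$ by Theorem~\ref{rate}. We conclude with
Lemma~\ref{reduce}, enlarging the constant to cover the small values of $n$.
\end{proof}

By Theorem~\ref{far}, the constant $C_m$ must grow at least exponentially with $m$.

\section{The quartic case}\label{quartic}

In this section $m=4$. We write $\phi=(1+\sqrt5)/2$, and let $\al=2.1537\ldots$ be
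the larger solution of $\al+\al^{-1}=\phi^2$. We also put
$$D:=\al-\al^{-1}=\sqrt{\phi^4-4},\qquad f^*:=z^4+z^3+z^2-z+1.$$
(The coefficients of $f^*$ form the Barker sequence of length~$5$.)

\subsection{Extremal quartics}

Let $A$ be the product of two of the roots of
$f=1+f_1z+f_2z^2+f_3z^3+z^4$. The product of the other two is $A^{-1}$, so
$Y:=A+A^{-1}$ is a root of the resolvent cubic of $f$. We write this equation as
\begin{equation}\label{resolvent}
(Y^2-4)(Y-f_2)=-f_1f_3\,(Y-w),\qquad w:=\frac{f_1}{f_3}+\frac{f_3}{f_1}.
\end{equation}

\begin{lem}\label{barker}
The roots of $f^*$ have the form $\bt,\bar\bt,-1/\bt,-1/\bar\bt$, where
$|\bt|^2=1/\al$. Thus $f^*$ is regular and $M(f^*)=\al$. Furthermore,
$$|S_\nu(\bt,\bar\bt)|\le2/\al<1$$
for every pair $\nu\ne(0,0)$ of non-negative integers.
\end{lem}

\begin{proof}
We have $f^*=z^2(v^2+v+3)$, where $v=z-z^{-1}$. The roots of $v^2+v+3$ are neither
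real nor purely imaginary, so no root of $f^*$ is real or lies on the unit circle.
The roots therefore have the stated form, with $|\bt|<1$. For $A=|\bt|^{-2}$ we
have $Y>2$, and \eqref{resolvent} reduces to $(Y-2)(Y-1)=1$. Hence $Y=\phi^2$ and
$A=\al$.

The four roots have sum $-1$, so $\bt+\bar\bt=1/(\al-1)$. This is less than
$2/\al$, since $\al>2$. Any other nonconstant $S_\nu$ has at most two terms, each
of degree at least~$2$, and so has modulus at most $2|\bt|^2$.
\end{proof}

\begin{prop}\label{ext4}
We have $\al_4=\al$. The extremal polynomials in $T$ are precisely $f^*(\pm z)$ and
$f^*(\pm iz)$.
\end{prop}

\begin{proof}
Suppose that $f\in T$ and $M(f)\ge\al$. The roots of a unimodular polynomial lie in
the annulus $\frac12<|z|<2$, and here their product is~$1$. Since $\al>2$, exactly
two roots of $f$ have modulus greater than~$1$. Let $A$ be their product, so that
$|A|=M(f)$. Replacing $f(z)$ by $f(iz)$ changes the sign of $A$, so we may assume
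that $\operatorname{Re}Y\ge0$. Put $a=|Y-2|$ and $b=|Y+2|$. Then $a\le b$, and
\begin{equation}\label{ellipse}
a+b=\frac{|A-1|^2+|A+1|^2}{|A|}=2\big(|A|+|A|^{-1}\big)\ge2\phi^2.
\end{equation}
On $T$ we have $w\in[-2,2]$, whence $|Y-w|\le b$. Thus \eqref{resolvent} implies
\begin{equation}\label{key4}
a\,|Y-f_2|\le1.
\end{equation}

We claim that $a\le1/\phi$. We have $a>0$ since $A\ne1$, so \eqref{key4} gives
$|Y|\le1+1/a$. Also $b\ge|2\phi^2-a|$, by \eqref{ellipse} and $b\ge a$. Hence
$$a^2+(2\phi^2-a)^2\le a^2+b^2=2|Y|^2+8\le2(1+1/a)^2+8.$$
Rearranging, we obtain $a^4-2\phi^2a^3+(6\phi-1)a^2-2a-1\le0$, which factors as
$$\Big(a-\frac1\phi\Big)\Big(a\big(a^2-(3+\phi)a+1+3\phi\big)+\phi\Big)\le0.$$
The quadratic has discriminant $6-5\phi<0$. So the second factor is positive,
proving the claim.

Now $a+b\le2a+4\le2/\phi+4=2\phi^2$. By \eqref{ellipse}, equality holds throughout.
Thus $a=1/\phi$ and $b=a+4$, i.e., $Y=\phi^2$. Then \eqref{key4} says that
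$|\phi^2-f_2|\le\phi=\phi^2-1$, so $f_2=1$. Equation~\eqref{resolvent} becomes
$Y+2=-f_1f_3(Y-w)$. Comparing absolute values gives $w=-2$, and then $f_1f_3=-1$.
Therefore $f_3=-f_1=\pm1$, and $f=f^*(\pm z)$. In view of Lemma~\ref{barker}, this
proves both assertions.
\end{proof}

\subsection{The asymptotic formula}

From now on, $A$ denotes the product of the two outer roots near $f^*$, so that
$A(f^*)=\al$.

\begin{lem}\label{hess}
The Hessian $\Sigma$ of $\log A$ at $f^*$, with respect to the coordinates
$\log(f_j/f_j^*)$, $1\le j\le3$, is real and positive definite, and
$$\det\Sigma=\frac{48}{25\sqrt5\,\phi^3D^7}.$$
\end{lem}

\begin{proof}
Put $f_1=-e^{x/2+y}$, $f_2=e^s$, and $f_3=e^{x/2-y}$. This is a real linear change
of the logarithmic coordinates, with determinant $\pm1$.
Equation~\eqref{resolvent} becomes
$$(Y-2)(Y-e^s)=e^x\,\frac{Y+2\cosh2y}{Y+2}.$$
Thus, modulo terms of order three at the origin, the effect of $y$ is to replace
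$x$ by $x+4y^2/(\phi^2+2)$. For $y=0$ we have
$$2Y=2+e^s+\sqrt{(2-e^s)^2+4e^x}.$$
Hence, at the origin, $Y_y=Y_{xy}=Y_{sy}=0$ and
\begin{gather*}
Y_x=\frac1{\sqrt5},\qquad Y_s=\frac12-\frac1{2\sqrt5},\qquad
Y_{yy}=\frac8{\sqrt5\,(\phi^2+2)}=\frac8{\sqrt5\,\phi D^2},\\
Y_{xx}=\frac3{5\sqrt5},\qquad Y_{xs}=\frac1{5\sqrt5},\qquad
Y_{ss}=\frac12-\frac1{10\sqrt5}.
\end{gather*}
The first two derivatives of $\log A=\operatorname{arccosh}(Y/2)$ with respect
to~$Y$, at $Y=\phi^2$, are $1/D$ and $-\phi^2/D^3$. So the Hessian in the
coordinates $(x,s,y)$ is $1/D$ times the block diagonal matrix with blocks
$$N=\begin{pmatrix}Y_{xx}&Y_{xs}\\Y_{xs}&Y_{ss}\end{pmatrix}
-\frac{\phi^2}{D^2}\begin{pmatrix}Y_x^2&Y_xY_s\\Y_xY_s&Y_s^2\end{pmatrix}
\qquad\text{and}\qquad Y_{yy}.$$
Since $D^2=(3\sqrt5-1)/2$, the first diagonal entry of $N$ is $0.084\ldots>0$, and
$$\det N=\frac{3\sqrt5-1}{50}-\frac{\phi^2}{5\sqrt5\,D^2}
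=\frac6{25\,\phi^2D^2}>0.$$
Thus $\Sigma$ is positive definite, and $\det\Sigma=D^{-3}\,Y_{yy}\det N$ has the
stated value.
\end{proof}

\begin{thm}\label{four}
For all sufficiently large $n$ we have $H_4(n)=B_4(n)$, and the height is attained
only at monomials whose $g$-part is $g_0^2g_n^2$. Moreover,
$$H_4(n)\sim C\,\frac{\al^n}{n^{3/2}},\qquad\text{where}\quad
C=\Big(\frac{25\sqrt5\,\phi^3D^7}{24\,\pi^3}\Big)^{1/2}=3.535\ldots$$
\end{thm}

\begin{proof}
Let $n\ge\la_1\ge\dots\ge\la_4\ge0$. We use Laplace's method to show that
\begin{equation}\label{each}
H(S_\la)=C\al^nn^{-3/2}\big(|u_{n,\la}(f^*)|+o(1)\big),
\end{equation}
uniformly in $\la$.

The translation $f(z)\mapsto f(iz)$ of $T$ multiplies $S_\la$ by
$i^{-(\la_1+\dots+\la_4)}$, and multiplies the monomial
$f^k:=f_1^{k_1}f_2^{k_2}f_3^{k_3}$ by $i^{k_1+2k_2+3k_3}$. Call $k\in\Z^3$
\textbf{admissible} if these two factors agree. The coefficient $c_k$ of $f^k$ in
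$S_\la$ is the mean of $S_\la f^{-k}$ over $T$. It vanishes unless $k$ is
admissible, in which case the integrand is invariant under the translation.

Fix a small ball $\Omega$ about $\theta=0$, in the coordinates centered at $f^*$.
By Proposition~\ref{ext4}, we have $M\le\al'$ outside the four translates of
$\Omega$, for some $\al'<\al$. Thus, for admissible~$k$,
$$|c_k|=\frac4{(2\pi)^3}\,\bigg|\int_\Omega u_{n,\la}(\theta)A(\theta)^n
e^{-i\langle k,\theta\rangle}\,d\theta\,\bigg|+O\big((\al')^n\big).$$
By \eqref{taylor} and Lemma~\ref{hess},
$$A(\theta)=\al\exp\big(i\langle\tau,\theta\rangle
-\tfrac12\langle\Sigma\theta,\theta\rangle+O(|\theta|^3)\big),$$
and we may assume that $|A(\theta)|\le\al e^{-c|\theta|^2}$ on $\Omega$, for some
$c>0$. The functions $u_{n,\la}$ are uniformly bounded and uniformly Lipschitz on
$\Omega$, by Lemma~\ref{split}(ii) and Cauchy's estimates. Substitute
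$\theta=\xi/\sqrt n$. By dominated convergence, the function
$$u_{n,\la}(\xi/\sqrt n)\,\al^{-n}A(\xi/\sqrt n)^n\,
e^{-i\sqrt n\langle\tau,\xi\rangle},$$
extended by zero outside $\sqrt n\,\Omega$, differs from
$u_{n,\la}(f^*)e^{-\langle\Sigma\xi,\xi\rangle/2}$ by $o(1)$ in $L^1(\R^3)$,
uniformly in $\la$. Taking Fourier transforms at $v=(k-n\tau)/\sqrt n$, we get
$$|c_k|=\frac{4\,\al^n}{(2\pi n)^{3/2}\sqrt{\det\Sigma}}
\Big(|u_{n,\la}(f^*)|\,e^{-\langle\Sigma^{-1}v,v\rangle/2}+o(1)\Big),$$
uniformly in $\la$ and in admissible $k$. Some admissible $k$ lies within a bounded
distance of $n\tau$. Taking the maximum over $k$, and inserting the value of
$\det\Sigma$, proves \eqref{each}.

By Lemmas~\ref{split}(ii) and~\ref{barker},
$$|u_{n,\la}(f^*)|=|S_\mu(\bt,\bar\bt)|\,|S_\nu(\bt,\bar\bt)|+O(q^n),$$
where $\mu=(n-\la_1,n-\la_2)$ and $\nu=(\la_3,\la_4)$. For $\la=(n,n,0,0)$ this
tends to~$1$. For every other $\la$ it is at most $2/\al+O(q^n)$. Since $2/\al<1$,
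all the assertions now follow from \eqref{each} and Lemma~\ref{reduce}.
\end{proof}

Together with \cite{DH}, Theorems~\ref{false} and~\ref{four} place the least $m$
for which \eqref{conj} fails between $5$ and $15$. The lower bound of
Theorem~\ref{rate} has the correct order for $m=2,3,4$, which suggests the
following statement. We have not proved it for any larger~$m$.

\begin{conjecture}
For every fixed $m$, we have $H_m(n)=O\big(\al_m^n\,n^{-(m-1)/2}\big)$.
\end{conjecture}

\end{document}
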